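\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\autinf}{\mathrm{Aut}^{(\infty)}}
\newcommand{\inertinf}{\mathrm{Inert}^{(\infty)}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\id}{\mathrm{Id}}

\title[Stabilized automorphism groups]{Uniform simplicity and bounded cohomology of stabilized automorphism groups}
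\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stabilized automorphism group of a full shift over a finitely generated residually finite amenable group, such as $\Z^d$. We show that its commutator subgroup is uniformly simple, with a constant that depends on neither the acting group nor the alphabet, and that its real bounded cohomology vanishes in every positive degree. For a mixing shift of finite type over $\Z$, we show that the stabilized inert group is uniformly simple and that the stabilized dimension representation induces an isomorphism on bounded cohomology in all degrees.
\end{abstract}

\maketitle

\section{Beyond simplicity}

\subsection{Stabilized automorphism groups and their simple subgroups}
Let $(X_A,\sigma_A)$ be a mixing shift of finite type. Hartman, Kra, and Schmieding~\cite{HKS} introduced the \emph{stabilized automorphism group}
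\[
\autinf(\sigma_A)=\bigcup_{k\ge 1}\aut(\sigma_A^k)
\]
as a more tractable relative of the classical group $\aut(\sigma_A)$ studied in~\cite{BLR}. It is an extension
\begin{equation}\label{eq:ext}
1\to\inertinf(\sigma_A)\to\autinf(\sigma_A)\xrightarrow{\ \pi_A^{(\infty)}\ }\autinf(\G_A)\to1
\end{equation}
of a linear group, defined by the dimension group $\G_A$, by the group of stabilized inert automorphisms. Two results of~\cite{HKS} describe how the kernel sits in this extension. The map $\pi_A^{(\infty)}$ induces an isomorphism of abelianizations, and for a full shift the kernel is both simple and equal to the commutator subgroup. Schmieding~\cite{Sch} went on to classify the stabilized groups of full shifts up to isomorphism.

Salo~\cite{Salo} proved that $\inertinf(\sigma_A)$ is simple for every mixing shift of finite type. He also considered a residually finite acting group $\Lambda$, where the stabilized group $\autinf(X)$ of a subshift $X$ consists of the homeomorphisms commuting with some finite index subgroup of $\Lambda$. For a large class of $X$, including full shifts, he found a smallest nontrivial normal subgroup of $\autinf(X)$ and showed that it is simple. This subgroup is generated by periodic arrangements of local permutations, which he calls even gate lattices.

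These results leave three things undetermined. They do not compare the simple subgroup with the commutator subgroup for a general acting group. They give no bound on the number of conjugates of one element needed to write another. Finally, they concern only the first cohomology of the group, and not whether the simple subgroup contributes invariants of higher degree, such as quasimorphisms. We settle the first two points, and the third for bounded cohomology, for full shifts over amenable groups. Recall that a group $G$ is \emph{boundedly acyclic} if $H^n_b(G;\R)=0$ for all $n\ge1$.

\begin{theorem}\label{th:full}
Let $\Lambda$ be an infinite, finitely generated, residually finite, amenable group, let $X=\A^\Lambda$ with $2\le|\A|<\infty$, and let $G$ be the commutator subgroup of $\autinf(X)$.
\begin{enumerate}
\item The group $G$ is generated by the even gate lattices.
\item Let $\alpha\in\autinf(X)$ be nontrivial. Every element of $G$ is a product of $24$ conjugates of $\alpha^{\pm1}$ by elements of $G$, and is a product of $3$ commutators of elements of $G$.
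\item The groups $G$ and $\autinf(X)$ are boundedly acyclic.
\end{enumerate}
\end{theorem}

In particular, $G$ is uniformly simple, every proper quotient of $\autinf(X)$ is abelian, and every homogeneous quasimorphism on $\autinf(X)$ is a homomorphism. The constants are the same for all $\Z^d$. To our knowledge, the last two parts are new even for the full $2$-shift over $\Z$.

For a general mixing shift of finite type the bounded cohomology need not vanish, but the dimension group accounts for all of it.

\begin{theorem}\label{th:sft}
Let $(X_A,\sigma_A)$ be a mixing shift of finite type of positive entropy.
\begin{enumerate}
\item Let $\alpha\in\autinf(\sigma_A)$ be nontrivial. Every element of $\inertinf(\sigma_A)$ is a product of $16$ conjugates of $\alpha^{\pm1}$ by stabilized inerts, and is a product of $2$ commutators of stabilized inerts.
\item The group $\inertinf(\sigma_A)$ is boundedly acyclic, and for every $n\ge0$ the stabilized dimension representation induces an isomorphism
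\[
H^n_b\bigl(\autinf(\G_A);\R\bigr)\cong H^n_b\bigl(\autinf(\sigma_A);\R\bigr).
\]
\end{enumerate}
\end{theorem}

The second part is an analog, in all degrees, of the theorem on abelianizations in~\cite{HKS}. In Example~\ref{ex:gl2} we use it to identify the bounded cohomology of a stabilized group with that of a virtually free group.

It is helpful to compare the situation with that of diffeomorphism groups. There, simplicity, uniform simplicity~\cite{BIP}, and the computation of bounded cohomology~\cite{MN} all rest on cutting an element into pieces with small support. A nontrivial stabilized automorphism never has small support in $X$, so we cut in the acting group instead. Amenability provides periodic tilings of $\Lambda$ with thin walls. Inside the tiles we are left with a finite group, and the part living on the walls can be moved off itself many times by permuting coordinates.

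Several ingredients come from earlier work. Decompositions of cellular automata into block permutations go back to Kari~\cite{Kari96,Kari99}, who determined the obstructions to them over $\Z$ and $\Z^2$. Part (1) of Theorem~\ref{th:full} is a periodic, classical counterpart of the theorem of Freedman, Haah, and Hastings~\cite{FHH} that quantum cellular automata modulo circuits form an abelian group, and we use their idea of borrowing idle coordinates. Lemma~\ref{lem:salo} is due to Salo, and Proposition~\ref{prop:three} uses the displacement trick of Burago, Ivanov, and Polterovich~\cite{BIP}. The criterion in Proposition~\ref{prop:criterion} is modeled on the use of separated points by Monod and Nariman~\cite{MN}, and to apply it we use Monod's theorem on lamplighter groups~\cite{Monod}.

All of our theorems concern stabilized groups. We do not obtain the corresponding statements for $\aut(\sigma_A)$ itself (see Question~\ref{q:classical}), and we do not identify the abelian group $\autinf(X)/G$.

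\subsection{Guide to the paper}
Section~\ref{sec:background} sets up gates, layers, and circuits, and records how to cut a circuit. In Section~\ref{sec:commutator} we show that commutators are circuits. Section~\ref{sec:simplicity} proves the uniform simplicity statements.

The main arguments are in Section~\ref{sec:bounded}. We first state a vanishing criterion for bounded cohomology, Proposition~\ref{prop:criterion}, and apply it in both settings. For shifts of finite type the application is short. For a general amenable group, two systems of walls may cross each other, and we cut along nested surfaces inside the tiles instead. The proofs of the criterion and of an accompanying lemma on commuting conjugates are given at the end of that section.

\section{Background and notation}\label{sec:background}

\subsection{Gates, layers, and circuits}
Throughout, $\Lambda$ is an infinite, finitely generated, residually finite, amenable group with a left invariant word metric, and $X=\A^\Lambda$ with $2\le|\A|<\infty$. The shift action is $(\lambda x)_v=x_{\lambda^{-1}v}$. A \emph{period} of $g\in\autinf(X)$ is a finite index subgroup of $\Lambda$ commuting with $g$. By compactness, $g$ has a finite \emph{range} $R$, meaning that $(gx)_v$ depends only on the coordinates of $x$ within distance $R$ of $v$.

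A homeomorphism of $X$ is \emph{supported on} $U\subset\Lambda$ if it changes only coordinates in $U$, and their new values depend only on coordinates in $U$. Maps supported on disjoint sets commute. A \emph{gate} is a homeomorphism supported on a finite set, which we regard as part of its data. A homeomorphism $g$ \emph{respects} a partition of $\Lambda$ if for every cell $Q$, the restriction $(gx)|_Q$ depends only on $x|_Q$. The homeomorphisms respecting a given partition form a group.

A \emph{tiling} $(\Delta,F)$ consists of a finite index subgroup $\Delta$ and a finite set $F$ such that the \emph{tiles} $\delta F$, $\delta\in\Delta$, partition $\Lambda$. A \emph{layer} for this tiling is a map that applies the same permutation of $\A^F$, its \emph{block permutation}, in every tile. Equivalently, it has period $\Delta$ and respects the tiling. We view a layer as the product of its gates, one on each tile. Conversely, consider a $\Delta$-invariant family of gates with pairwise disjoint supports, on which $\Delta$ acts freely. Its product is a layer, as one sees by including in $F$ one support from each orbit.

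A \emph{circuit} is a finite product of layers, and $\C$ denotes the group of circuits. This is the group generated by the gate lattices of~\cite{Salo}.

\begin{lemma}\label{lem:normal}
If $g,g^{-1}\in\autinf(X)$ have range $R$ and $\chi$ is a gate supported on $N$, then $g\chi g^{-1}$ is supported on the $3R$-neighborhood of $N$. The group $\C$ is normal in $\autinf(X)$.
\end{lemma}

\begin{proof}
The points $g\chi g^{-1}x$ and $x$ differ only within distance $R$ of $N$. Those coordinates are determined by $g^{-1}x$ within distance $2R$ of $N$, and so by $x$ within distance $3R$. For the second statement, use residual finiteness to write a given layer as a finite product of layers whose nontrivial gates are very far apart and form a single orbit under a period of $g$. By the first statement, conjugating each of these by $g$ gives a layer.
\end{proof}

The next lemma is the usual light cone argument.

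\begin{lemma}\label{lem:cut}
Let $s=\ell_m\cdots\ell_1$ be a product of layers whose gates have diameter at most $D$. Suppose that some of these gates are \emph{marked}, in a periodic way. Then we can divide the gates of each $\ell_j$ between two layers $\ell_j'$ and $\ell_j''$ so that
\[
s=\tau b,\qquad \tau=\ell_m'\cdots\ell_1',\qquad b=\ell_m''\cdots\ell_1'',
\]
no gate of $b$ is marked, and every gate of $\tau$ lies in the $(m-1)D$-neighborhood of a marked gate. Any common period of the layers and the marking is a period of all the $\ell'_j$ and $\ell''_j$.
\end{lemma}

\begin{proof}
Inductively, put a gate of $\ell_j$ in $\ell_j'$ if it is marked or if its support meets that of a gate of $\ell_i'$ for some $i<j$. Put the remaining gates in $\ell_j''$. Then $\ell''_j$ commutes with $\ell'_i$ for all $i\le j$, and the claims follow.
\end{proof}

\subsection{Tilings with thin walls}
Given a tiling, the \emph{depth} $\dep(v)\ge1$ of $v\in\Lambda$ is the distance from $v$ to the complement of its tile. Set
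\[
O_t=\{v\in\Lambda\colon\dep(v)\le t\},\qquad o(t)=|O_t\cap F|.
\]
Depth changes by at most one along an edge of the Cayley graph. If $\kappa$ is the size of the unit ball, then
\begin{equation}\label{eq:growth}
1\le o(t)\le o(t+1)\le\kappa\, o(t)\qquad\text{for all }t\ge1.
\end{equation}
We use amenability only through the following result.

\begin{theorem}[Weiss~\cite{Weiss}]\label{th:weiss}
For any finite index subgroup $\Delta_0$ of $\Lambda$, any $t\ge1$, and any $\varepsilon>0$, there is a tiling $(\Delta,F)$ with $\Delta\le\Delta_0$ and $o(t)\le\varepsilon|F|$.
\end{theorem}

To \emph{cut along the walls} of a tiling $(\Delta,F)$ means to apply Lemma~\ref{lem:cut}, marking the gates that are not contained in a tile. Here $\Delta$ must lie in the periods of the given layers. The marked gates lie in $O_D$. Thus all gates of $\tau$ lie in $O_{mD}$, while $b$ is a single layer for $(\Delta,F)$.

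\subsection{Signs}
If $\Delta$ is a period of $g$, let $\sgn_\Delta(g)$ be the sign of the permutation that $g$ induces on the finite set of $\Delta$-fixed points of $X$. For a layer on $(\Delta,F)$, this is the sign of its block permutation. If $\Delta'\le\Delta$ has index $k$, then the block permutation for $\Delta'$ is a $k$-fold Cartesian power of the one for $\Delta$, and so
\begin{equation}\label{eq:sign}
\sgn_{\Delta'}(\ell)=\sgn_\Delta(\ell)^{k|\A|^{(k-1)|F|}}.
\end{equation}
A layer is \emph{even} if its block permutation is even for some tiling.

Let $\C_0$ be the set of circuits $s$ such that $\sgn_\Delta(s)=1$ for all sufficiently small finite index subgroups $\Delta$. This is a normal subgroup of $\autinf(X)$. By~\eqref{eq:sign}, if $s$ is a product of layers with period $\Delta$ and $\sgn_\Delta(s)=1$, then $s\in\C_0$. It also follows from~\eqref{eq:sign} that $\C_0$ has index at most two in $\C$, and that $\C_0=\C$ if $|\A|$ is even or $\Lambda=\Z^d$.

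\subsection{Shifts of finite type}
Let $A$ be a primitive $\Z_+$-matrix whose edge shift $X_A$ has positive entropy. In this setting, a gate on an interval $N\subset\Z$ is a permutation of the paths indexed by $N$ that preserves their initial and terminal vertices. Let $K(z,q)$ be the group of maps applying the same gate on each of the intervals $[z,z+q)+kq$, $k\in\Z$. Thus
\[
K(z,q)\cong\prod_{I,J}\sym\bigl(\text{paths of length $q$ from $I$ to $J$}\bigr)
\]
is finite, and $K(z,q)\le K(z,kq)$. We call the elements of these groups layers, and their products circuits. Lemma~\ref{lem:cut} and the first statement of Lemma~\ref{lem:normal} hold with the same proofs.

We need two facts about the sequence~\eqref{eq:ext}. The first is that it is exact on the right~\cite[Theorem 6.8]{BLR}. The second is the following.

\begin{theorem}[Wagoner~\cite{Wagoner}, Boyle~\cite{Boyle}; see also~\cite{HKS,Salo}]\label{th:boyle}
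The group $\inertinf(\sigma_A)$ is generated by the groups $K(z,q)$.
\end{theorem}

\section{The commutator subgroup}\label{sec:commutator}

\begin{theorem}\label{th:commutator}
The commutator subgroup of $\autinf(X)$ is contained in $\C_0$.
\end{theorem}

\begin{proof}
Let $\alpha=ghg^{-1}h^{-1}$. We view $X\times X$ both as the full shift on $\A^2$ and as the space of configurations on $\Lambda\times\{1,2\}$. The map $\mathfrak{s}$ exchanging the two tracks is a layer. Therefore, as in~\cite{Kari99},
\[
g\times g^{-1}=(g\times\id)\,\mathfrak{s}\,(g\times\id)^{-1}\mathfrak{s}
\]
is a circuit of $X\times X$ by Lemma~\ref{lem:normal}. It follows that
\[
\alpha\times\id=(g\times g^{-1})(h\times h^{-1})\bigl((hg)^{-1}\times hg\bigr)
\]
is also a circuit, say with $m$ layers and gates of diameter at most $D$. We now remove the second track.

Let $R$ be a range for $\alpha^{\pm1}$ and set $r=\max(mD,3R)$. By Theorem~\ref{th:weiss}, there is a tiling $(\Delta,F)$ such that $\Delta$ is a period of all the maps above and $2o(r)\le|F|$. Cutting along the walls gives $\alpha\times\id=\tau b$, where $b$ respects the tiling and the gates of $\tau$ lie in $O_r\times\{1,2\}$.

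Choose a $\Delta$-equivariant injection $\iota\colon O_r\to\Lambda\setminus O_r$ that keeps each point in its tile. Let $\eta$ be the layer exchanging the coordinates $(u,2)$ and $(\iota(u),1)$ for all $u\in O_r$. Conjugation by $\eta$ moves every gate of $\tau$ onto the first track, and so $\eta\tau\eta=\tau'\times\id$ for a circuit $\tau'$ of $X$. We have
\[
(\tau'^{-1}\alpha)\times\id=\eta\,\tau^{-1}\eta\,(\alpha\times\id)=\eta\, b\,\eta',\qquad\text{where }\eta'=(\alpha\times\id)^{-1}\eta\,(\alpha\times\id).
\]
The map $\eta'$ is the product of the conjugates of the individual exchanges. The one indexed by $u$ is supported on $(u,2)$ together with the ball of radius $3R$ about $\iota(u)$ in the first track. Since $\dep(\iota(u))>3R$, this set lies in one tile. Thus $\eta'$ respects the tiling, and so does $\tau'^{-1}\alpha$. Hence $\tau'^{-1}\alpha$ is a layer and $\alpha\in\C$. Finally, $\sgn_\Delta(\alpha)=1$ whenever $\Delta$ is a period of $g$ and $h$, and so $\alpha\in\C_0$.
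\end{proof}

\section{Uniform simplicity}\label{sec:simplicity}

\subsection{Producing a layer from an automorphism}
We use two results on finite groups.

\begin{theorem}\label{th:finite}
For all sufficiently large $n$, the following hold.
\begin{enumerate}
\item \textup{(Ore~\cite{Ore})} Every element of the alternating group $A_n$ is a commutator in $A_n$.
\item \textup{(Larsen and Shalev~\cite{LS})} If $\beta\in S_n$ has at most $n/5$ fixed points, then every element of $A_n$ is a product of four $S_n$-conjugates of $\beta$.
\end{enumerate}
\end{theorem}

The next lemma holds both for $X$ and for $X_A$.

\begin{lemma}[Salo~\cite{Salo}]\label{lem:salo}
Let $\alpha$ be a nontrivial stabilized automorphism. There exist a finite set $N$ and gates $\chi$ and $\chi'\ne\id$ supported on $N$, with $\chi$ of order $3$, that have the following property. Suppose that $L$ is the product of a periodic family of translates of $\chi$ by elements of a period of $\alpha$, and that the corresponding translates of $N$ are disjoint. Then $\alpha L\alpha^{-1}L^{-1}$ is the product of the corresponding translates of $\chi'$.
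\end{lemma}

\begin{proof}
Choose $x$ with $\alpha x\ne x$, and a large finite set on which they differ (an interval, in the case of $X_A$). On this set there is a $3$-cycle $\chi$ of patterns that fixes $x$ and moves $\alpha x$. Then $\alpha\chi x=\alpha x\ne\chi\alpha x$, and so $\chi'=\alpha\chi\alpha^{-1}\chi^{-1}$ is nontrivial. By Lemma~\ref{lem:normal}, some finite set $N$ supports both $\chi$ and $\alpha\chi\alpha^{-1}$. The last claim holds because gates on disjoint translates of $N$ commute.
\end{proof}

Note that $\alpha L\alpha^{-1}L^{-1}$ is the product of $\alpha$ and a conjugate of $\alpha^{-1}$.

\subsection{Full shifts}

\begin{proposition}\label{prop:layer}
Let $\alpha\in\autinf(X)$ be nontrivial. Every even layer is a commutator in $\C_0$, and is a product of $8$ conjugates of $\alpha^{\pm1}$ by elements of $\C_0$.
\end{proposition}

\begin{proof}
Let $\ell$ have an even block permutation for the tiling $(\Delta_0,F_0)$. By~\eqref{eq:sign}, we can assume that $\Delta_0$ is a period of $\alpha$. Let $N,\chi,\chi'$ be as in Lemma~\ref{lem:salo}, and let $\theta<1$ be the proportion of $\A^N$ fixed by $\chi'$. Choose $k$ with $\theta^k\le1/5$, and choose $\gamma_1,\dots,\gamma_k\in\Delta_0$ such that the sets $\gamma_iN$ are disjoint.

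By residual finiteness, every finite subset of $\Delta_0$ is contained in a transversal $E$ for some finite index subgroup $\Delta\le\Delta_0$. We can therefore find a tiling $(\Delta,F)$ with $F=EF_0$, such that $F$ is as large as we like and strictly contains $\bigcup_i\gamma_iN$. For this tiling, $\ell$ is again a layer with an even block permutation. By Ore's Theorem, it is a commutator of even layers.

Let $L$ be the product of the translates of $\chi$ by the elements $\delta\gamma_i$, $\delta\in\Delta$. Since $L$ has order $3$, it is an even layer. By Lemma~\ref{lem:salo}, $\beta=\alpha L\alpha^{-1}L^{-1}$ is a layer for $(\Delta,F)$ whose block permutation fixes a proportion $\theta^k$ of $\A^F$. Some coordinate in $F$ is not involved in $\beta$, so each cycle length of this permutation occurs at least twice, and it commutes with an odd permutation. Thus Theorem~\ref{th:finite} expresses $\ell$ as a product of four conjugates of $\beta$ by even layers.
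\end{proof}

\begin{proposition}\label{prop:three}
Every element of $\C_0$ is a product of three conjugates of even layers by circuits.
\end{proposition}

\begin{proof}
Let $s\in\C_0$ be a product of $m$ layers whose gates have diameter at most $D$. Adding trivial layers, we can assume that $m\ge3$ is odd. Choose a tiling $(\Delta,F)$ such that $\Delta$ is a period of these layers, $\sgn_\Delta(s)=1$, and $(m+1)\,o(mD)\le|F|$. Cutting along the walls gives $s=\tau b$, where $\tau=\ell'_m\cdots\ell'_1$ and each $\ell'_j$ is supported on $U=O_{mD}$.

Within each tile there is room for $m$ disjoint copies of its intersection with $U$, the first being this intersection itself, and for one further coordinate. Let $\zeta$ be a layer of order $m$ that permutes coordinates so as to move these copies cyclically. It is even because $m$ is odd. For $h$ supported on $U$, write $h^{(j)}=\zeta^jh\zeta^{-j}$. Define
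\[
y_j=\ell'_m\cdots\ell'_{j+2},\qquad y=\prod_{j=0}^{m-1}y_j^{(j)},\qquad \nu=\prod_{j=0}^{m-1}(\ell'_{j+1})^{(j)},
\]
where $y_{m-1}=\id$. The gates of $\nu$ have disjoint supports, so $\nu$ is a layer. We have $y_0^{-1}\tau y_{m-1}=\ell'_1$ and $y_j^{-1}y_{j-1}=\ell'_{j+1}$ for $j\ge1$. Comparing the components on the $m$ copies of $U$ gives $y^{-1}\tau\zeta y=\nu\zeta$, and therefore
\begin{equation}\label{eq:three}
s=(y\nu y^{-1})(y\zeta y^{-1})(\zeta^{-1}b).
\end{equation}
Here $\zeta^{-1}b$ is a layer for $(\Delta,F)$.

It remains to adjust the signs. Suppose that $\sgn_\Delta(\nu)=-1$. Since $\nu$ does not involve the spare coordinate, $|\A|$ must be odd. Let $z$ be the layer interchanging two letters at the spare coordinate of each tile. Then $\sgn_\Delta(z)=-1$, and $z$ commutes with $y$ and $\zeta$. Replacing $\nu$ by $\nu z$ and $b$ by $z^{-1}b$ preserves~\eqref{eq:three}. Thus we can assume that $\sgn_\Delta(\nu)=1$, and then $\sgn_\Delta(\zeta^{-1}b)=\sgn_\Delta(s)=1$.
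\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:full}, parts (1) and (2)]
Let $\ell$ be an even layer and let $y\in\C$. Apply Proposition~\ref{prop:layer} to $y^{-1}\alpha y$. As $\C_0$ is normal, $y\ell y^{-1}$ is a commutator in $\C_0$ and is a product of $8$ conjugates of $\alpha^{\pm1}$ by elements of $\C_0$. By Proposition~\ref{prop:three}, part (2) holds with $\C_0$ in place of $G$. In particular $\C_0$ is perfect, and so $G=\C_0$ by Theorem~\ref{th:commutator}.

The even gate lattices generate the smallest nontrivial normal subgroup of $\autinf(X)$~\cite{Salo}. By part (2), that subgroup is $G$.
\end{proof}

\subsection{Shifts of finite type}

\begin{proof}[Proof of Theorem~\ref{th:sft}, part (1)]
Let $s\in\inertinf(\sigma_A)$. By Theorem~\ref{th:boyle}, it is a product of $m$ layers with gates of length at most $D$. Choose $P\ge1$ with $A^{2P}\equiv A^P\pmod2$, and let $N,\chi,\chi'$ be as in Lemma~\ref{lem:salo}. Take $q\ge2P+mD$ to be a multiple of $P$, of the periods of the layers, and of a period of $\alpha$. After translating $N$ by an element of a period of $\alpha$ and enlarging $q$, we can assume that $N\subset[0,q)$.

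Apply Lemma~\ref{lem:cut}, marking the gates that meet $[-P,P)+2q\Z$. We obtain $s=\tau b$ with $b\in K(0,2q)$ and $\tau\in K(-q,2q)$, where neither map involves the first $P$ or the last $P$ edges of its blocks.

We claim that any $g\in K(z,2q)$ with this property is even in every factor of $K(z,4q)$. Suppose that $g$ acts on the middle $2q-2P$ edges of a block by the permutation $\pi_{ij}$ of the paths from $i$ to $j$. On the paths of length $4q$ from $I$ to $J$, the two copies of this gate have signs
\[
\prod_{i,j}\sgn(\pi_{ij})^{(A^P)_{Ii}(A^{P+2q})_{jJ}}\qquad\text{and}\qquad\prod_{i,j}\sgn(\pi_{ij})^{(A^{P+2q})_{Ii}(A^P)_{jJ}}.
\]
These are equal because $A^{P+2q}\equiv A^P\pmod2$, proving the claim. It follows that $g$ is even in every factor of $K(z,4qk)$ for all $k\ge1$.

Let $L$ be the product of the translates of $\chi$ by $q\Z$, and set $\beta=\alpha L\alpha^{-1}L^{-1}$. Then $\beta\in K(0,q)$, and so $\beta\in K(z,4qk)$ for $z=0$ and $z=-q$. Let $A'_{ij}$ be the number of paths of length $q$ from $i$ to $j$ fixed by $\chi'$. Since $A'\le A^q$ and $A'\ne A^q$, the Perron--Frobenius Theorem shows that $A'$ has smaller spectral radius than $A^q$. The proportion of paths of length $4qk$ from $I$ to $J$ fixed by $\beta$ is
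\[
(A'^{\,4k})_{IJ}\big/(A^{4qk})_{IJ},
\]
which therefore tends to zero. For large $k$, we apply Theorem~\ref{th:finite} in each factor of $K(z,4qk)$. Each of $\tau$ and $b$ is then a commutator of layers, and a product of four conjugates of $\beta$ by layers.
\end{proof}

\section{Bounded cohomology}\label{sec:bounded}

\subsection{A vanishing criterion}
In this section $G$ denotes an arbitrary group until it is specified. For $H\le G$, let $C^q_H$ be the space of bounded functions $G^{q+1}\to\R$ that are invariant under the diagonal left action of $H$, with the supremum norm. The differential is
\[
df(g_0,\dots,g_{q+1})=\sum_j(-1)^jf(g_0,\dots,\widehat{g_j},\dots,g_{q+1}),
\]
and $H^*_b(G;\R)$ is the cohomology of $C^*_G$. We refer to~\cite{Frigerio} for background.

\begin{definition}
An inclusion $H\le H'$ of subgroups of $G$ is \emph{$(n,c,\varepsilon)$-null} if there are linear maps $T\colon C^q_{H'}\to C^{q-1}_H$ of norm at most $c$, for $1\le q\le n+1$, such that
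\[
\|dTf+Tdf-f\|\le\varepsilon\|f\|\qquad\text{for all }f\in C^q_{H'}\text{ with }1\le q\le n.
\]
\end{definition}

\begin{lemma}\label{lem:average}
If $H\le H'$ is $(n,c,\varepsilon)$-null and $H$ has finite index in $B\le H'$, then $B\le H'$ is $(n,c,\varepsilon)$-null. If $B$ is finite, then $B\le B$ is $(n,1,0)$-null.
\end{lemma}

\begin{proof}
Averaging over $B/H$ is a chain map $C^*_H\to C^*_B$ of norm one that is the identity on $C^*_B$. Composing $T$ with it proves the first statement. For the second, take $H$ trivial and $Tf(g_1,\dots,g_q)=f(1,g_1,\dots,g_q)$.
\end{proof}

The following two statements are proved in Sections~\ref{sec:displace} and~\ref{sec:criterion}.

\begin{lemma}\label{lem:displace}
For every $n\ge1$ there exists $c\ge1$ such that for every $\varepsilon>0$ there exists $k\ge1$ with the following property. If $H\le H'\le G$, and some $\zeta\in H'$ is such that $H$ commutes with $\zeta^jH\zeta^{-j}$ for $1\le j\le k$, then $H\le H'$ is $(n,c,\varepsilon)$-null.
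\end{lemma}

\begin{proposition}\label{prop:criterion}
Let $n,c\ge1$. Suppose that for every finite $S\subset G$ and every $\varepsilon>0$, there are subgroups
\[
G\ge B_i^0\ge B_i^1\ge\dots\ge B_i^n
\]
and maps $\tau_i\colon S\to G$, for $0\le i\le n$, such that:
\begin{enumerate}
\item[(a)] $\tau_i(s)^{-1}s\in B_i^n$ for all $s\in S$;
\item[(b)] if $i\ne j$, then $\tau_i(s)\in B^n_j$, and $\tau_i(s)$ commutes with $\tau_j(s')$, for all $s,s'\in S$;
\item[(c)] writing $B^p_I=\bigcap_{i\in I}B^p_i$, the inclusion $B_I^{p+1}\le B^p_I$ is $(n,c,\varepsilon)$-null for every nonempty $I\subset\{0,\dots,n\}$ and $0\le p<n$.
\end{enumerate}
Then $H^n_b(G;\R)=0$.
\end{proposition}

\subsection{Shifts of finite type}

\begin{proof}[Proof of Theorem~\ref{th:sft}, part (2)]
Let $G=\inertinf(\sigma_A)$, let $n\ge1$, and let $S\subset G$ be finite. Write each element of $S$ as a product of $m$ layers with gates of length at most $D$. Set $M=2mD+2$, and let $q\ge(n+1)M$ be a common period of all these layers. Define $B_i^p=K(iM,q)$ for all $p$.

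For $s\in S$, apply Lemma~\ref{lem:cut}, marking the gates that are not contained in one of the blocks of $K(iM,q)$. Let $\tau_i(s)$ be the resulting map $\tau$. Condition (a) then holds. The gates of $\tau_i(s)$ lie within distance $mD$ of $iM+q\Z$. These sets are disjoint for different $i$, and each interval of one of them lies in a single block of $K(jM,q)$ for $j\ne i$. This gives (b). The groups $B_I^p$ are finite and do not depend on $p$, so (c) holds with $c=1$ by Lemma~\ref{lem:average}. Thus $G$ is boundedly acyclic.

A surjective homomorphism with boundedly acyclic kernel induces an isomorphism on real bounded cohomology in every degree~\cite[Theorem 4.1.1]{MR}. Applying this to~\eqref{eq:ext} completes the proof.
\end{proof}

\begin{example}\label{ex:gl2}
Consider the matrix
\[
A=\begin{pmatrix}2&1&1\\1&2&1\\1&1&2\end{pmatrix}.
\]
It acts by $4$ on the line spanned by $(1,1,1)$, and by the identity on the plane $W\subset\mathbb{Q}^3$ of vectors with sum zero. Every element of $\autinf(\G_A)$ preserves both subspaces, and so acts on $W_\Z=\G_A\cap W=\Z^3\cap W$. This defines a homomorphism $\autinf(\G_A)\to\mathrm{GL}_2(\Z)$ with abelian kernel. Let $\Gamma$ be its image.

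The projection of $\G_A$ to $W$ lies in $\frac13W_\Z$. Hence an automorphism of $W_\Z$ congruent to the identity modulo $3$, extended by the identity on the line, preserves $\G_A$. It also preserves the positive cone and commutes with $A$. Thus $\Gamma$ has finite index in $\mathrm{GL}_2(\Z)$. By Theorem~\ref{th:sft},
\[
H^*_b(\autinf(\sigma_A);\R)\cong H^*_b(\Gamma;\R).
\]
In degree two this space is infinite dimensional, since $\Gamma$ is virtually a nonabelian free group. For a full shift, all of these spaces vanish in positive degrees.
\end{example}

\subsection{Full shifts}

\begin{proof}[Proof of Theorem~\ref{th:full}, part (3)]
Restriction to a normal subgroup with amenable quotient is injective on bounded cohomology. It therefore suffices to treat $G=\C_0$. Fix $n\ge1$, a finite set $S\subset G$, and $\varepsilon>0$, and let $c$ and $k$ be given by Lemma~\ref{lem:displace}. Increasing $k$, we can assume that it is even. Write each element of $S$ as a product of $m$ layers with gates of diameter at most $D$, and set $r=(m+1)D$ and $M=2r+1$.

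\subsubsection*{Choosing the depths}
Let $Q=\kappa^{(n+1)M}(k+1)$. By Theorem~\ref{th:weiss}, there is a tiling $(\Delta,F)$ such that $\Delta$ is a period of all the layers, $\sgn_\Delta(s)=1$ for $s\in S$, and $Q^{n+1}o(1)\le|F|$.

We define depths $t_{p,i}$ for $0\le p,i\le n$ by downward induction on $p$. Set $t_{n,i}=1+iM$. Given the depths at level $p+1$, let $t_{p,0}$ be the least integer $t\ge t_{p+1,n}+M$ such that
\begin{equation}\label{eq:room}
o(t)\ge(k+1)\,o(t_{p+1,n}),
\end{equation}
and set $t_{p,i}=t_{p,0}+iM$. By~\eqref{eq:growth} and induction, $o(t_{p,n})\le Q^{n+1-p}o(1)$. In particular, the right side of~\eqref{eq:room} never exceeds $|F|$, and so each $t_{p,0}$ exists. Any two of the depths $t_{p,i}$ differ by more than $2r$.

\subsubsection*{The subgroups}
For $t\ge1$, let $\PP_t$ be the partition of $\Lambda$ into the set $O_t$ and the finite sets $\delta F\setminus O_t$, $\delta\in\Delta$. Let $B_i^p$ be the group of elements of $G$ that have period $\Delta$ and respect $\PP_t$ for every $t\in\{t_{0,i},\dots,t_{p,i}\}$.

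We check condition (c). Given $I$ and $p<n$, set $i=\min I$, $t=t_{p,i}$, and $t'=t_{p+1,i}$. The group $B_I^{p+1}$ acts on the finite set $\A^{F\setminus O_{t'}}$. The kernel $H$ of this action has finite index, and its elements are supported on $O_{t'}$.

By~\eqref{eq:room}, the set $O_t\cap F$ has room for $k+1$ disjoint copies of $O_{t'}\cap F$, the first being this set itself. Let $\zeta$ be a layer of order $k+1$ that permutes coordinates so as to move these copies cyclically. It is even, since $k+1$ is odd. It is supported on $O_t$, and $t$ is the smallest depth occurring in the definition of $B^p_I$, so $\zeta\in B_I^p$. For $1\le j\le k$, the groups $H$ and $\zeta^jH\zeta^{-j}$ are supported on disjoint sets. By Lemmas~\ref{lem:displace} and~\ref{lem:average}, the inclusion $B^{p+1}_I\le B^p_I$ is $(n,c,\varepsilon)$-null.

\subsubsection*{The maps $\tau_i$}
For $s\in S$, apply Lemma~\ref{lem:cut}, marking each gate that fails to lie in a cell of $\PP_t$ for some $t\in\{t_{0,i},\dots,t_{n,i}\}$. Let $\tau_i(s)$ be the resulting map $\tau$.

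Such a gate contains a point $v$ of depth greater than $t$, and also a point outside the cell of $v$. A geodesic between these points passes through $O_t$, and so $\dep(v)\le t+D$. Thus the marked gates, and all the gates of $\tau_i(s)$, lie in
\[
Y_i=\bigcup_{p=0}^n\{v\in\Lambda\colon|\dep(v)-t_{p,i}|\le r\}.
\]
The sets $Y_i$ are pairwise disjoint. Hence $\tau_i(s)$ and $\tau_j(s')$ commute for $i\ne j$. Moreover, no gate of $\tau_i(s)$ is marked for the index $j$, so $\tau_i(s)$ respects the partitions defining $B^n_j$. By construction, $\tau_i(s)^{-1}s$ respects the partitions defining $B_i^n$.

This gives (a) and (b), provided that $\tau_i(s)\in\C_0$. That is automatic if $|\A|$ is even or $\sgn_\Delta(\tau_i(s))=1$. Otherwise, choose a point of $F$ of depth $t_{n,i}$, which exists by~\eqref{eq:room}. Multiply $\tau_i(s)$ by the layer that interchanges two letters at all the $\Delta$-translates of this point. This layer has $\sgn_\Delta=-1$, is supported on $Y_i$, and respects every partition. The modified maps lie in $\C_0$ and satisfy (a) and (b).

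By Proposition~\ref{prop:criterion}, we have $H^n_b(G;\R)=0$.
\end{proof}

Both proofs depend on placing cuts periodically and far apart, which is not possible without stabilizing. We ask:

\begin{question}\label{q:classical}
Is the classical automorphism group of a full shift over $\Z$ boundedly acyclic? Does Theorem~\ref{th:full} hold for any nonamenable group $\Lambda$?
\end{question}

\subsection{Proof of Lemma~\ref{lem:displace}}\label{sec:displace}
The input is the following result.

\begin{theorem}[Monod~\cite{Monod}]\label{th:monod}
For every group $\Gamma$, the restricted wreath product $\Gamma\wr\Z$ is boundedly acyclic.
\end{theorem}

By the duality of Matsumoto and Morita~\cite{MM}, every $\ell^1$-cycle of positive degree in the bar complex of $\Gamma\wr\Z$ is then the boundary of an $\ell^1$-chain. We make a universal choice of such chains, and then truncate them.

\subsubsection*{A natural homotopy}
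Let $\mathbb{F}_q$ be the free group on $x_1,\dots,x_q$, and let $e_q=[x_1|\cdots|x_q]$. An $\ell^1$-chain $b_q$ of degree $q+1$ on $\mathbb{F}_q\wr\Z$ defines a map $P$ from $q$-chains on any group $\Gamma$ to $\ell^1$-chains of degree $q+1$ on $\Gamma\wr\Z$. Namely, $P[\gamma_1|\cdots|\gamma_q]$ is the image of $b_q$ under the homomorphism induced by $x_i\mapsto\gamma_i$. This map is natural in $\Gamma$ and has norm at most $\|b_q\|_1$.

Set $b_0=0$, and for $1\le q\le n$ choose $b_q$ so that
\[
\partial b_q=e_q-P\partial e_q.
\]
This is possible because the right side is a cycle. For $q=1$ this holds since $\partial e_1=0$, and for $q>1$ it follows from the identity in degree $q-1$ and naturality. Set $c=n+1+\max_q\|b_q\|_1$.

\subsubsection*{Truncation}
Given $\varepsilon>0$, discard all but finitely many terms of each $b_q$, obtaining chains $b_q'$ with $\|b_q-b'_q\|_1\le\varepsilon/(2n+3)$. If $P'$ denotes the corresponding natural map, then
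\begin{equation}\label{eq:trunc}
\|e_q-\partial b'_q-P'\partial e_q\|_1\le\varepsilon\qquad\text{for }1\le q\le n.
\end{equation}
Let $W_k(\Gamma)$ be the quotient of $\Gamma*\langle\zeta\rangle$ by the relations that $\Gamma$ commutes with $\zeta^j\Gamma\zeta^{-j}$ for $1\le j\le k$. This construction is functorial in $\Gamma$, and $\Gamma\wr\Z$ is the direct limit of the groups $W_k(\Gamma)$. The chains in~\eqref{eq:trunc} are finite. For $k$ large, the $b'_q$ therefore lift to chains on $W_k(\mathbb{F}_q)$ that have the same norms and still satisfy~\eqref{eq:trunc}. Fix such a $k$.

Now let $H\le H'$ and $\zeta$ be as in the lemma, so that there is a homomorphism $W_k(H)\to H'$ extending the inclusion. We obtain maps $P'$ from $q$-chains on $H$ to $(q+1)$-chains on $H'$, for $0\le q\le n$, such that $\partial P'+P'\partial$ is within $\varepsilon$ of the inclusion in degrees $1$ to $n$. An element of $C^q_{H'}$ restricts to a bounded functional on the $q$-chains of $H'$. Dualizing, we get maps $P'^*$ from $C^q_{H'}$ to the bounded $H$-invariant functions on $H^q$, for $1\le q\le n+1$. In degrees $1$ to $n$, the map $dP'^*+P'^*d$ is within $\varepsilon$ of the restriction map $\mathrm{res}$.

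\subsubsection*{Passing from $H$ to $G$}
Choose $\rho\colon G\to H$ with $\rho(hg)=h\rho(g)$ for all $h\in H$ and $g\in G$. The prism operator
\[
\Pi f(g_0,\dots,g_{q-1})=\sum_{j=0}^{q-1}(-1)^jf(\rho g_0,\dots,\rho g_j,g_j,\dots,g_{q-1})
\]
maps $C^q_H$ to $C^{q-1}_H$, has norm at most $q$, and satisfies $d\Pi+\Pi d=\id-\rho^*\circ\mathrm{res}$. The maps $T=\Pi+\rho^*P'^*$ have the required properties.\qed

\subsection{Proof of Proposition~\ref{prop:criterion}}\label{sec:criterion}
Let $f\in C^n_G$ be a cocycle of norm at most one. Fix $S$ and $0<\varepsilon\le1$, together with the subgroups and maps in the hypothesis. All implicit constants below depend only on $n$ and $c$. We construct $\psi\in C^{n-1}_G$ such that
\begin{equation}\label{eq:goal}
\|\psi\|=O(1)\qquad\text{and}\qquad d\psi=f+O(\varepsilon)\text{ on }S^{n+1}.
\end{equation}
This suffices. Indeed, letting $S$ exhaust $G$ and $\varepsilon\to0$, any pointwise cluster point of the functions $\psi$ is a bounded invariant primitive of $f$.

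\subsubsection*{Local primitives}
By a \emph{word} we mean a sequence $w=(w_0,\dots,w_p)$ of distinct elements of $\{0,\dots,n\}$. We write $B^q_w$ for the group $B^q_I$ with $I=\{w_0,\dots,w_p\}$. Given a family $(\omega_w)$ indexed by the words of one length, set
\[
(\delta\omega)_w=\sum_j(-1)^j\omega_{w\setminus w_j}.
\]
Then $\delta\delta=0$ and $\delta d=d\delta$. Also, $\delta$ preserves the property of being alternating in $w$.

We define alternating families, indexed by words of length $p+1$,
\[
u^p_w\in C^{n-p}_{B^p_w}\quad(0\le p\le n)\qquad\text{and}\qquad\omega^p_w\in C^{n-p-1}_{B_w^{p+1}}\quad(0\le p<n).
\]
Set $u^0_w=f$, and then inductively
\[
\omega^p_w=Tu^p_w,\qquad u^{p+1}=\delta\omega^p.
\]
Here $T$ is the map given by (c) for $B^{p+1}_w\le B^p_w$, chosen to depend only on $p$ and the set of letters of $w$. All of these cochains have norm $O(1)$, and $\delta u^p=0$ for every $p$. We have $du^0=0$, and
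\[
\|d\omega^p-u^p\|\le\varepsilon\|u^p\|+c\|du^p\|,\qquad du^{p+1}=\delta(d\omega^p-u^p).
\]
It follows by induction that
\begin{equation}\label{eq:errors}
\|d\omega^p-u^p\|=O(\varepsilon)\quad\text{for }0\le p<n,\qquad\text{and}\qquad\|du^n\|=O(\varepsilon).
\end{equation}

\subsubsection*{Assembling the primitives}
We say that $h\in G$ \emph{splits} $(g_0,\dots,g_p)$ along the word $w=(w_0,\dots,w_p)$ if $h^{-1}g_j\in B^n_{w_j}$ for all $j$. Such an $h$, if it exists, is unique up to right multiplication by $B^n_w$. For $0\le p<n$, define
\[
\psi_p(g_0,\dots,g_{n-1})=\E_w\;\omega^p_w(h^{-1}g_p,\dots,h^{-1}g_{n-1}).
\]
Here the average is over all words $w$ of length $p+1$, the element $h$ splits $(g_0,\dots,g_p)$ along $w$, and the term is zero if there is no such $h$. Since $B^n_w\le B^{p+1}_w$, each term is independent of the choice of $h$. It follows that $\psi_p\in C^{n-1}_G$, and $\|\psi_p\|=O(1)$.

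Now let $g_0,\dots,g_n\in S$, and let $w$ be a uniformly random word of length $n+1$. By (a) and (b), the element
\[
h_w=\prod_{j=0}^n\tau_{w_j}(g_j)
\]
splits $(g_0,\dots,g_n)$ along $w$. It therefore splits each subtuple along the corresponding subword, and this subword is again uniformly distributed. Write $y_j=h_w^{-1}g_j$ and $w^p=(w_0,\dots,w_p)$. Using $h_w$ to evaluate $\psi_p$ on every face, we find that $d\psi_p(g_0,\dots,g_n)$ is the expectation of
\[
\sum_{j\le p}(-1)^j\omega^p_{w^{p+1}\setminus w_j}(y_{p+1},\dots,y_n)+\sum_{j>p}(-1)^j\omega^p_{w^p}(y_p,\dots,\widehat{y_j},\dots,y_n).
\]
Add $(-1)^{p+1}\omega^p_{w^p}(y_{p+1},\dots,y_n)$ to the first sum and subtract it from the second. The expression becomes
\[
u^{p+1}_{w^{p+1}}(y_{p+1},\dots,y_n)+(-1)^p\,d\omega^p_{w^p}(y_p,\dots,y_n).
\]
Setting $a_p=\E\,u^p_{w^p}(y_p,\dots,y_n)$ and using~\eqref{eq:errors}, we obtain
\[
d\psi_p(g_0,\dots,g_n)=a_{p+1}+(-1)^pa_p+O(\varepsilon).
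\]

Since $f$ is invariant, $a_0=f(g_0,\dots,g_n)$. By~\eqref{eq:errors}, we have $u^n_w(y_n)=u^n_w(1)+O(\varepsilon)$. The average of $u^n_w(1)$ is zero, because $u^n$ is alternating and $n\ge1$. Hence $a_n=O(\varepsilon)$.

Finally, set $\psi=\sum_{p=0}^{n-1}\epsilon_p\psi_p$, where $\epsilon_0=1$ and $\epsilon_{p+1}=(-1)^p\epsilon_p$. The terms $a_1,\dots,a_{n-1}$ cancel in $d\psi(g_0,\dots,g_n)$, which gives~\eqref{eq:goal}.\qed

\begin{thebibliography}{99}

\bibitem{Boyle} M.~Boyle. Eventual extensions of finite codes. \emph{Proc. Amer. Math. Soc.} 104 (1988), 965--972.

\bibitem{BLR} M.~Boyle, D.~Lind, and D.~Rudolph. The automorphism group of a shift of finite type. \emph{Trans. Amer. Math. Soc.} 306 (1988), 71--114.

\bibitem{BIP} D.~Burago, S.~Ivanov, and L.~Polterovich. Conjugation-invariant norms on groups of geometric origin. In \emph{Groups of diffeomorphisms}, Adv. Stud. Pure Math. 52 (2008), 221--250.

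\bibitem{FHH} M.~Freedman, J.~Haah, and M.~B.~Hastings. The group structure of quantum cellular automata. \emph{Comm. Math. Phys.} 389 (2022). arXiv:1910.07998.

\bibitem{Frigerio} R.~Frigerio. \emph{Bounded cohomology of discrete groups}. Math. Surveys Monogr. 227, Amer. Math. Soc., 2017.

\bibitem{HKS} Y.~Hartman, B.~Kra, and S.~Schmieding. The stabilized automorphism group of a subshift. \emph{Int. Math. Res. Not.} (2022). arXiv:2001.09530.

\bibitem{Kari96} J.~Kari. Representation of reversible cellular automata with block permutations. \emph{Math. Systems Theory} 29 (1996), 47--61.

\bibitem{Kari99} J.~Kari. On the circuit depth of structurally reversible cellular automata. \emph{Fund. Inform.} 38 (1999), 93--107.

\bibitem{LS} M.~Larsen and A.~Shalev. Characters of symmetric groups: sharp bounds and applications. \emph{Invent. Math.} 174 (2008), 645--687.

\bibitem{MM} S.~Matsumoto and S.~Morita. Bounded cohomology of certain groups of homeomorphisms. \emph{Proc. Amer. Math. Soc.} 94 (1985), 539--544.

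\bibitem{Monod} N.~Monod. Lamplighters and the bounded cohomology of Thompson's group. \emph{Geom. Funct. Anal.} 32 (2022). arXiv:2112.13741.

\bibitem{MN} N.~Monod and S.~Nariman. Bounded and unbounded cohomology of homeomorphism and diffeomorphism groups. \emph{Invent. Math.} 232 (2023).

\bibitem{MR} M.~Moraschini and G.~Raptis. Amenability and acyclicity in bounded cohomology. \emph{Rev. Mat. Iberoam.} 39 (2023). arXiv:2105.02821.

\bibitem{Ore} O.~Ore. Some remarks on commutators. \emph{Proc. Amer. Math. Soc.} 2 (1951), 307--314.

\bibitem{Salo} V.~Salo. Gate lattices and the stabilized automorphism group. \emph{J. Mod. Dyn.} 19 (2023). arXiv:2204.00415.

\bibitem{Sch} S.~Schmieding. Local $\mathcal{P}$ entropy and stabilized automorphism groups of subshifts. \emph{Invent. Math.} 227 (2022).

\bibitem{Wagoner} J.~B.~Wagoner. Eventual finite order generation for the kernel of the dimension group representation. \emph{Trans. Amer. Math. Soc.} 317 (1990), 331--350.

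\bibitem{Weiss} B.~Weiss. Monotileable amenable groups. In \emph{Topology, ergodic theory, real algebraic geometry}, Amer. Math. Soc. Transl. Ser. 2, 202 (2001), 257--262.

\end{thebibliography}

\end{document}
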